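\documentclass[pra,twocolumn,amsfonts,amsmath]{revtex4}

\begin{document}

\title{Superpositions of ring flows from a single photon, with an error that does not grow with atom number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one photon can place an interacting Bose gas on a ring in a superposition of macroscopically distinct flow states. We keep all angular modes of the $N$ atoms and bound the many-body fidelity analytically at fixed density, for any strength of the repulsion. For equal scattering lengths, a vortex Raman pulse of duration $\tau$ gives an infidelity $O(\tau^2/N)$. For arbitrary scattering lengths, three shaped pulses write the photon number onto the winding number with infidelity $O(\tau^{3/2})$, uniformly in $N$. Both flows end in the same hyperfine level, and detecting the photon leaves the superposition in the atoms alone.
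\end{abstract}
\maketitle

\section{Introduction}

Superpositions of persistent currents are a standard setting for testing quantum mechanics on large scales~\cite{Leg02}, and have been observed in superconducting loops~\cite{Fri00}. In an atomic gas a current can be started by Raman transitions driven with Laguerre-Gaussian (LG) beams~\cite{Mar97,And06}, or by imprinting a phase with a shaped light shift~\cite{Dob99,Kum18}. Classical light used in these ways acts on each atom separately. It does not put the gas as a whole into a superposition of two flows.

Kanamoto and Wright proposed to do so by driving one leg of the Raman transition with a cat state of optical vortices~\cite{KW}; a related proposal uses quantized light to make gauge fields~\cite{KOW}. Their simulation, with $64$ atoms and a cat of $64$ photons, reached a fidelity near $0.9$. It kept three atomic modes and neglected changes in the field. The two flows occupy different hyperfine levels and remain entangled with the light. They left stronger collisions and small photon numbers for later work.

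Other schemes rely on collisions~\cite{Dun06}. Dengis \emph{et al.} recently obtained near-unit fidelities for few-body vortex NOON states in a two-mode model~\cite{Den26}. For collectively coupled qubits, Shou \emph{et al.} proved that the fidelity can tend to one in a time of optimal order~\cite{Sho26}, but that model has no atomic motion. Few-mode descriptions of a ring need a mean-field energy below the rotational level spacing, and this fails when the ring grows at fixed density. Beyond that regime, stirring with a barrier has been solved for impenetrable atoms~\cite{Sch11} and simulated at finite repulsion for five atoms~\cite{Hal10,Hal11}. The adiabatic version was estimated to reach about $100$ atoms, and needs a barrier narrower than the atomic spacing~\cite{Hal11}.

In this article we give a scheme whose fidelity provably approaches one for the untruncated gas, at every finite repulsion and uniformly in the atom number. We know of no earlier scheme with such a guarantee. The control is a single photon. The main result, Eq.~(\ref{main}), allows arbitrary state-dependent collisions, and for a fixed winding number its pulse durations, pulse strengths and optical resolution are all independent of $N$. It rests on confining the change of hyperfine state to one short arc, so that the rest of the gas feels only a uniform force. We first describe the light and the couplers, then derive the fidelity bounds, and finally prove the ground-state estimates that they use.

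\section{Optical control states}

We use two modes of light. The first, with photon number $\hat n$, illuminates the ring, and the second bypasses it. Our main example is one photon shared between them,
\begin{equation}\label{photon}
|\phi\rangle=(|0,1\rangle+|1,0\rangle)/\sqrt2 .
\end{equation}
We also allow general states $\sum_n|n\rangle|R_n\rangle$, where the $|R_n\rangle$ are unnormalized states of the second mode.

For the state (\ref{photon}) our targets have the form $(|0,1\rangle|A\rangle+|1,0\rangle|B\rangle)/\sqrt2$, with $A$ and $B$ orthogonal flows. As in Ref.~\cite{KW}, the fidelity $F$ is the modulus of the overlap with the target.

The light is removed by mixing the modes on a balanced beam splitter and detecting the photon. Ideally the two outcomes leave the atoms in $|C_\pm\rangle=(|A\rangle\pm|B\rangle)/\sqrt2$. If $|\psi_\pm\rangle$ are the actual unnormalized states, then
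\begin{equation}
F^2=\tfrac12\Big|\sum_\pm\langle C_\pm|\psi_\pm\rangle\Big|^2\le\sum_\pm|\langle C_\pm|\psi_\pm\rangle|^2 .
\end{equation}
The squared fidelity of the atoms alone, averaged over both outcomes, is therefore at least $F^2$.

Photon loss that is equal in the two modes and independent of the atoms only multiplies the surviving state by a constant. It lowers the detection probability but not the fidelity. Since our couplers conserve photon number, the input may also be a laser pulse with mean photon number one, split equally between the modes. Without loss, counting exactly one photon at the end then selects (\ref{photon}) with probability $1/e$. Heralding atomic entanglement in this way is a known technique~\cite{McC15}.

\section{Raman and light-shift couplers}

The atoms are tightly confined to a ring of circumference $L$ and have hyperfine levels $s=a,b$. We set $\hbar=2M=1$, where $M$ is the atomic mass, and measure lengths in units of the mean atomic spacing, so that $L=N$. Without light the Hamiltonian is
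\begin{equation}\label{H0}
H_0=-\sum_j\partial_j^2+2\sum_{i<j}\gamma_{s_is_j}\delta(x_i-x_j).
\end{equation}
Here $\gamma\equiv\gamma_{aa}>0$ is the Lieb-Liniger parameter, and $\gamma_{ab}$ and $\gamma_{bb}$ are any real numbers. We write
\begin{equation}
\Delta_{ss'}=\gamma_{ss'}-\gamma,\qquad\Delta=\max_{s,s'}|\Delta_{ss'}|.
\end{equation}
The contact term means that the wave function $\psi$ is continuous and that $(\partial_i-\partial_j)\psi$ jumps by $2\gamma_{s_is_j}\psi$ across $x_i=x_j$.

The atoms start in level $a$, in the ground state $\Psi$ of energy $E_N$. This function is positive, symmetric, and a finite sum of plane waves for each ordering of the atoms~\cite{LL63}. It obeys $\sum_j\partial_j\Psi=0$. Comparison with a constant wave function and with impenetrable atoms~\cite{Gir60} bounds the kinetic energy per atom,
\begin{equation}\label{K}
K=\|\partial_j\Psi\|^2\le E_N/N\le\min(\gamma,\pi^2/3).
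\end{equation}
The flow state with integer winding number $q$ is
\begin{equation}
\Psi_q=e^{2\pi iq\sum_jx_j/L}\,\Psi .
\end{equation}
It is an exact eigenstate with angular momentum $Nq$. As $\gamma\to0$ at fixed $N$ it becomes the flow state of Ref.~\cite{KW}. We fix an integer $\ell\ge1$ and put $\kappa=2\pi\ell/L$.

The light adds a one-body term $V=\sum_jv(x_j)$. Both Raman beams are classical. The quantized mode is far detuned and acts through a light shift proportional to $\hat n$, which we assume can be switched on and off. Such a shift already appears in the Hamiltonian of Ref.~\cite{KW}. It conserves $\hat n$, so no assumption about depletion of the field is needed.

The \emph{uniform coupler} uses a microwave drive, the uniform shift $g\hat n|b\rangle\langle b|$ of an LG mode, and an LG Raman pulse of duration $\tau$,
\begin{equation}\label{vR}
v_R=\frac{i\pi}{2\tau}\big(e^{i\kappa x}|b\rangle\langle a|-e^{-i\kappa x}|a\rangle\langle b|\big).
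\end{equation}

The \emph{local coupler} uses shaped beams. Fix any length $d>0$, which may be as large as the optical resolution requires, and let $N>4d+2$. Let $\beta(x)\in[0,\pi/2]$ be a smooth function, independent of $N$, that equals $\pi/2$ for $|x|\le d$ and vanishes outside the arc $I=[-2d,2d]$. Let $\varphi_a$ and $\varphi_b$ be smooth periodic functions with
\begin{equation}\label{phi}
\begin{aligned}
\varphi_a(x)&=\kappa x\quad\text{for } d\le x\le L-d,\\
\varphi_b(x)&=\kappa x\quad\text{for } {-2d}\le x\le2d .
\end{aligned}
\end{equation}
We apply three pulses in succession, each of duration $\tau$:
\begin{equation}\label{pulses}
\begin{aligned}
v_1&=\frac{i\beta}{\tau}\big(|b\rangle\langle a|-|a\rangle\langle b|\big),\\
v_2&=-\frac{\hat n}{\tau}\big(\varphi_a|a\rangle\langle a|+\varphi_b|b\rangle\langle b|\big),\\
v_3&=-v_1 .
\end{aligned}
\end{equation}
The two shifts in $v_2$ could come from two polarization components of one mode. Adding a common constant gives them a single sign and changes only the phase of each photon-number sector.

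\section{Generation of flow superpositions}

Both bounds follow from one inequality. Let $\Phi(t)$ be a trial state that obeys the contact conditions and equals the true state $\psi$ at $t=0$. Let $r=(H_0+V-i\partial_t)\Phi$. Differentiating the trial state propagated from $t$ to the final time $T$, and using unitarity, gives
\begin{equation}\label{duhamel}
\epsilon\equiv\|\psi(T)-\Phi(T)\|\le\int_0^T\|r\|\,dt .
\end{equation}
If $\Phi(T)$ is the normalized target, then $1-F\le\epsilon^2/2$.

We begin with equal scattering lengths, $\Delta=0$, and the uniform coupler. Apply a microwave $\pi/2$ pulse, then the light shift for a time $\pi/g$, then the inverse $\pi/2$ pulse. This familiar Ramsey sequence~\cite{Bru92,Ger97} exchanges $a$ and $b$ on every atom if $n=1$ and does nothing if $n=0$. Each step commutes with $H_0$, so the sequence is exact however small $g$ is.

We apply this conditional exchange, then the pulse (\ref{vR}), and then the exchange again. Starting from (\ref{photon}), the target has all atoms in $b$ and is
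\begin{equation}
\big(|0,1\rangle\Psi_{\ell}+e^{i\theta}|1,0\rangle\Psi_{-\ell}\big)/\sqrt2 ,
\end{equation}
with a known phase $\theta$. For every $N$, $\gamma$ and $\tau$,
\begin{equation}\label{uniform}
1-F\le\frac{2\ell^2\tau^2}{N}\,(4K+\kappa^2).
\end{equation}

Only the Raman pulse contributes to the error. With $\zeta=\pi t/2\tau$, a motionless atom would evolve in the two branches as
\begin{equation}
\begin{aligned}
\chi&=\cos\zeta\,|a\rangle+e^{i\kappa x}\sin\zeta\,|b\rangle\qquad(n=0),\\
\chi&=\cos\zeta\,|b\rangle-e^{-i\kappa x}\sin\zeta\,|a\rangle\qquad(n=1).
\end{aligned}
\end{equation}
Put $\Xi=\bigotimes_j\chi(x_j,t)$ and $\Phi=e^{-i\alpha}\Xi\Psi$, with $\dot\alpha=E_N+N\kappa^2\sin^2\zeta$. Let $\Pi_j$ project atom $j$ on the level it is being transferred to. Since $i\partial_t\Xi=V\Xi$ and $\sum_j\partial_j\Psi=0$,
\begin{equation}
e^{i\alpha}r=\sum_j(\kappa^2\Psi\mp2i\kappa\,\partial_j\Psi)\,(\Pi_j-\sin^2\zeta)\,\Xi .
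\end{equation}
The vector $(\Pi-\sin^2\zeta)\chi$ is orthogonal to $\chi$ and has norm $\sin\zeta\cos\zeta$. The $N$ terms are therefore mutually orthogonal, and as $\Psi$ is real,
\begin{equation}
\|r\|=\kappa\sin\zeta\cos\zeta\,\sqrt{N(4K+\kappa^2)} .
\end{equation}
The time integral of $\sin\zeta\cos\zeta$ is $\tau/\pi$, and Eq.~(\ref{uniform}) follows.

At fixed pulse strength the bound thus improves as the ring grows. For $N=10^4$ and $\ell=\tau=1$, Eqs.~(\ref{K}) and (\ref{uniform}) give $F>0.997$ for every $\gamma$.

We now allow unequal scattering lengths. A uniform pulse would change the coupling of colliding pairs all around the ring, so we turn to the local coupler. Starting from any state of the light, the target at $T=3\tau$ has all atoms back in $a$ and is
\begin{equation}\label{target}
\sum_ne^{-i\alpha_n}|n\rangle|R_n\rangle\,\Psi_{n\ell},
\end{equation}
where $\alpha_n=3E_N\tau+\frac43Nn^2\kappa^2\tau$. Our main result is that, for all $0<\tau\le1$ and all $N>4d+2$,
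\begin{equation}\label{main}
1-F\le C\Big[\Delta^2\tau^{3/2}+\big(1+\Delta^4+\kappa^2\langle\hat n^2\rangle\big)\tau^2\Big].
\end{equation}
Here and below $C$ denotes constants that depend only on $\gamma$, $d$ and the profile $\beta$. They do not depend on $N$, $\ell$, $\Delta$, $\tau$ or the state of the light.

The idea is as follows. A smooth light shift cannot rise steadily around a ring, and $\varphi_a$ has to fall back within $|x|<d$. The first pulse moves the atoms there into level $b$, whose own shift has no defect on that arc. Where both levels are populated, $\varphi_a$ and $\varphi_b$ have the same slope and differ by $0$ or $2\pi\ell$. This is the two-patch construction of Wu and Yang~\cite{Wu75}, applied to light shifts. The use of a second level to change a winding number goes back to Williams and Holland~\cite{Wil99}.

To prove Eq.~(\ref{main}), fix $n$ and let $\lambda$ run linearly from $0$ to $1$ during each pulse. A motionless atom evolves through
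\begin{equation}\label{chi}
\begin{aligned}
\chi&=\cos(\lambda\beta)|a\rangle+\sin(\lambda\beta)|b\rangle,\\
\chi&=e^{i\lambda n\varphi_a}\cos\beta\,|a\rangle+e^{i\lambda n\varphi_b}\sin\beta\,|b\rangle,\\
\chi&=e^{in\kappa x}\big[\cos(\beta-\lambda\beta)|a\rangle+\sin(\beta-\lambda\beta)|b\rangle\big].
\end{aligned}
\end{equation}
The second line joins the third because $e^{i\varphi_a}=e^{i\kappa x}$ wherever $\cos\beta\ne0$, and $e^{i\varphi_b}=e^{i\kappa x}$ wherever $\sin\beta\ne0$.

Set $k=0$, $\lambda n\kappa$ and $n\kappa$ during the three pulses respectively, and let $D=\partial_x-ik$. By Eq.~(\ref{phi}), $D$ differentiates only the sines and cosines in Eq.~(\ref{chi}). Hence
\begin{equation}\label{Dchi}
|D\chi|\le|\beta'|,\qquad|D^2\chi|\le|\beta''|+\beta'^2 ,
\end{equation}
and both vanish outside $I$.

The state $\Xi\Psi$, with $\Xi=\bigotimes_j\chi(x_j,t)$, violates the contact conditions when $\Delta\ne0$. We repair it with a Jastrow factor~\cite{Jas55} of range $\xi=\sqrt\tau$, diagonal in the hyperfine levels:
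\begin{equation}
J=e^U,\qquad U=\sum_{i<j}u_{s_is_j}(x_i-x_j).
\end{equation}
We take $u_{ss'}(x)=0$ for $|x|\ge\xi$. For $|x|<\xi$,
\begin{equation}
u_{ss'}=
\begin{cases}
-\Delta_{ss'}(\xi-|x|)^2/4\xi, & \Delta_{ss'}\ge0,\\
\Delta_{ss'}|x|(1-|x|/\xi)^2/2, & \Delta_{ss'}<0 .
\end{cases}
\end{equation}
In both cases $u'(0^\pm)=\pm\Delta_{ss'}/2$, and $u'$ is continuous elsewhere. Away from $x=0$,
\begin{equation}\label{u}
-\Delta\xi\le u\le0,\quad|u'|\le\Delta,\quad|u''|\le2\Delta/\xi .
\end{equation}
In particular $0<J\le1$. The trial state is
\begin{equation}
\Phi=e^{-i\alpha}J\,\Xi\,\Psi,\qquad\dot\alpha=E_N+Nk^2 .
\end{equation}
Across $x_i=x_j$ the jump of $(\partial_i-\partial_j)\Phi$ is $(2\gamma+2\Delta_{s_is_j})\Phi$, as required. Since $u_{aa}=0$, $\Phi$ equals the initial state at $t=0$ and $e^{-i\alpha_n}\Psi_{n\ell}$, with all atoms in $a$, at $t=3\tau$.

We may now compute $r$ away from the contact planes. Write $U_j=\partial_jU$ and $U_{jj}=\partial_j^2U$. Using $i\partial_t\Xi=V\Xi$, $-\sum_j\partial_j^2\Psi=E_N\Psi$ and $\sum_j\partial_j(J\Psi)=0$, we find
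\begin{equation}\label{r}
\begin{aligned}
e^{i\alpha}r={}&[V,J]\,\Xi\Psi-J\sum_j\Big\{\Psi\,(D_j^2+2ikD_j)\,\Xi\\
&+2(\partial_j\Psi+U_j\Psi)\,D_j\Xi\\
&+\big(2U_j\partial_j\Psi+U_j^2\Psi+U_{jj}\Psi\big)\,\Xi\Big\}.
\end{aligned}
\end{equation}
The uniform force has dropped out, by Galilean invariance.

Every remaining term is local. In $\Xi$, $V\Xi$, $D_j\Xi$ and $D_j^2\Xi$, all atoms outside $I$ are in level $a$. A pair contributing to $U$ thus has one member in $I$ and both members in $I'=[-2d-1,2d+1]$.

At fixed positions, let $m$ be the number of atoms in $I'$. For $x_j\in I'$, let $p_j\le m$ count the other atoms of $I'$ within a distance $\xi$ of $x_j$, and put $p_j=0$ otherwise. Define
\begin{equation}
P=\sum_jp_j,\qquad S=\sum_{j:\,x_j\in I'}|\partial_j\Psi| .
\end{equation}
Equation~(\ref{u}) gives $|U_j|\le\Delta p_j$ and $|U_{jj}|\le2\Delta p_j/\xi$.

The commutator in Eq.~(\ref{r}) vanishes during the second pulse. During the other two, $V$ changes the level of one atom $j$ in $I$. This changes $U$ by at most $\Delta\xi p_j$, and since $U\le0$ it changes $J$ by no more. The commutator term is therefore at most $\pi\Delta\xi P\Psi/2\tau$ in norm.

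Together with Eq.~(\ref{Dchi}), these estimates bound the norm of $r$ over the hyperfine levels at each configuration:
\begin{equation}\label{point}
\begin{aligned}
|r|\le C\Big[&(1+k)\,m\Psi+S+\Delta(m^2\Psi+mS)\\
&+\Delta^2m^3\Psi+\Delta\Big(\frac1\xi+\frac\xi\tau\Big)P\Psi\Big].
\end{aligned}
\end{equation}
In Sec.~\ref{local} we prove that, uniformly in $N$,
\begin{equation}\label{moments}
\|m^3\Psi\|\le C,\quad\|mS\|\le C,\quad\|P\Psi\|\le C\sqrt\xi .
\end{equation}
The lower powers of the integer $m$ are controlled by these, and $S\le mS$. With $\xi=\sqrt\tau$ we obtain
\begin{equation}
\|r\|\le C\big(1+n\kappa+\Delta^2+\Delta\tau^{-1/4}\big).
\end{equation}
By Eq.~(\ref{duhamel}) the error in sector $n$ is at most $3\tau$ times this. The sectors are orthogonal, so their squared errors add with weights $\langle R_n|R_n\rangle$. This proves Eq.~(\ref{main}).

For the single photon (\ref{photon}), detection leaves a superposition of the gas at rest and the flow $\Psi_\ell$. Since $\kappa\le2\pi$ for $\ell\le N$, the bound is uniform even when the velocity of the flow stays finite as $N\to\infty$. The light shift needed is of order $2\pi\ell/\tau$. Other states of the light give superpositions of many winding numbers.

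The transfer to level $b$ cannot simply be omitted at fixed resolution. Take $\ell=n=1$ and $\beta=0$, with $\varphi_a'$ bounded independently of $N$, and let $\tau\to0$. The fidelity of this branch is then $|\langle\Psi|\tilde\Psi\rangle|$, where $\tilde\Psi=e^{i\sum_j[\varphi_a(x_j)-\kappa x_j]}\Psi$. Consider the local momentum
\begin{equation}
O=-i\sum_j\big[w(x_j)\partial_j+\tfrac12w'(x_j)\big],
\end{equation}
where $w$ is smooth, supported in $I$, and equal to $1$ for $|x|\le d$. Its mean is $0$ in $\Psi$ and $\int w(\varphi_a'-\kappa)\,dx=-2\pi$ in $\tilde\Psi$. For any phase $\theta$, therefore,
\begin{equation}
2\pi\le\big(\|O\Psi\|+\|O\tilde\Psi\|\big)\,\|\tilde\Psi-e^{i\theta}\Psi\| .
\end{equation}
The first factor is bounded by Eq.~(\ref{moments}). Ordinary phase imprinting thus retains a finite error in the limit of short pulses, whereas the error (\ref{main}) vanishes.

\section{Local number fluctuations}\label{local}

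It remains to prove Eq.~(\ref{moments}). We combine the standard localization identity for a ground state~\cite{CFKS} with a local exclusion estimate of the type used by Lundholm and Solovej~\cite{Lun13}. Brackets denote averages in $\Psi$.

Let $f(x)=e^{-|x|}$, with $|x|$ the distance to the origin along the ring, and put
\begin{equation}
X=\sum_jf(x_j),\quad Y=1+X,\quad G_j=f(x_j)^{1/2}\,Y^{\nu/2},
\end{equation}
for an integer $\nu\ge0$. Since $|f'|\le f$, the full gradient obeys $|\nabla G_j|\le(\nu+1)G_j/2$.

Let $Q_N$ be the energy form of $N$ atoms in level $a$. The eigenvalue equation for $\Psi$ gives
\begin{equation}\label{IMS}
Q_N[G_j\Psi]=E_N\|G_j\Psi\|^2+\|\Psi\nabla G_j\|^2 .
\end{equation}
The part of $Q_N$ that involves atom $j$ is
\begin{equation}
h_j[\psi]=\|\partial_j\psi\|^2+2\gamma\sum_{i\ne j}\int\delta(x_i-x_j)|\psi|^2 ,
\end{equation}
and the remainder is at least $E_{N-1}\|\psi\|^2$, where $E_{N-1}$ refers to the same ring.

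Because $\Psi$ is positive, it minimizes $Q_N$ among all functions, symmetric or not. Adding one atom with a constant wave function to the ground state of $N-1$ atoms then gives $E_N\le E_{N-1}+2\gamma$. Equation~(\ref{IMS}) now implies
\begin{equation}\label{upper}
h_j[G_j\Psi]\le B\,\|G_j\Psi\|^2,\quad B=2\gamma+\tfrac14(\nu+1)^2 .
\end{equation}

For a lower bound, divide the ring into equal cells of length $\sigma$, with a boundary at the origin, and freeze all coordinates but $x_j$. If a cell $\mathcal C$ contains another atom $i$, then $|\psi|\le|\psi|_{x_j=x_i}+\int_{\mathcal C}|\partial_j\psi|\,dx_j$ throughout $\mathcal C$. Hence
\begin{equation}
\int_{\mathcal C}|\psi|^2dx_j\le2\sigma|\psi|^2_{x_j=x_i}+2\sigma^2\!\int_{\mathcal C}|\partial_j\psi|^2dx_j .
\end{equation}
Summing over occupied cells gives
\begin{equation}\label{lower}
h_j[\psi]\ge\min\Big(\frac\gamma\sigma,\frac1{2\sigma^2}\Big)\int\eta_j|\psi|^2 ,
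\end{equation}
where $\eta_j=1$ if atom $j$ shares its cell and $\eta_j=0$ otherwise.

Choose $\sigma_0\le1$, depending only on $\gamma$ and $\nu$, so that this minimum is at least $2B$ for $\sigma\le\sigma_0$. Take $\sigma\in[\sigma_0/2,\sigma_0]$ dividing $L$. Atoms that are alone in their cells contribute at most $W=2/(1-e^{-\sigma_0/2})$ to $X$. Summing Eqs.~(\ref{upper}) and (\ref{lower}) over $j$ yields
\begin{equation}
2B\,\langle(X-W)Y^\nu\rangle\le B\,\langle XY^\nu\rangle .
\end{equation}
Thus $\langle Y^{\nu+1}\rangle\le(1+2W)\langle Y^\nu\rangle$. By induction from $\nu=0$, every moment of $Y$ is bounded independently of $N$.

Equation~(\ref{upper}) also gives
\begin{equation}
\begin{aligned}
\|G_j\partial_j\Psi\|&\le\|\partial_j(G_j\Psi)\|+\|\Psi\partial_jG_j\|\\
&\le2\sqrt B\,\|G_j\Psi\| ,
\end{aligned}
\end{equation}
so that $\sum_j\|G_j\partial_j\Psi\|^2\le4B\langle Y^{\nu+1}\rangle$. On $I'$ we have $f\ge e^{-2d-1}$, and so $m\le e^{2d+1}Y$. We conclude that
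\begin{equation}\label{loc}
\langle m^6\rangle\le C,\qquad\sum_j\int_{x_j\in I'}m^3|\partial_j\Psi|^2\le C .
\end{equation}
The first inequality is the first bound in Eq.~(\ref{moments}). The second gives $\|mS\|\le C$, because $S^2\le m\sum_{j:\,x_j\in I'}|\partial_j\Psi|^2$.

For the last bound, again freeze all coordinates but $x_j$. The number $m$ is constant as $x_j$ ranges over $I'$, and $\int_{I'}p_j\,dx_j\le2\xi m$. Since $I'$ is longer than $1$, we also have $\sup_{I'}\Psi^2\le2\int_{I'}(\Psi^2+|\partial_j\Psi|^2)\,dx_j$. Using $P\le m^2$ and Eq.~(\ref{loc}),
\begin{equation}
\begin{aligned}
\|P\Psi\|^2&\le\sum_j\int m^2p_j\Psi^2\\
&\le4\xi\sum_j\int_{x_j\in I'}m^3\big(\Psi^2+|\partial_j\Psi|^2\big)\le C\xi .
\end{aligned}
\end{equation}
This completes the proof of Eq.~(\ref{moments}).

\section{Conclusion}

A single photon suffices to prepare a superposition of two exact flow eigenstates of an interacting ring gas. With equal scattering lengths and LG beams, the infidelity is at most of order $1/N$ at fixed pulse strength, and the photon coupling may be arbitrarily weak. With arbitrary scattering lengths, any fidelity below one is reached in a time independent of $N$, at any fixed optical resolution. Neither result uses a few-mode approximation or a many-photon cat state.

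These statements concern an ideal one-dimensional gas at zero temperature, coupled dispersively to one optical mode. Spontaneous emission and atom loss are not included and will limit $N$ in practice. The local coupler needs a single-photon light shift of order $2\pi\ell/\tau$ around the whole ring, which is harder to obtain as the mode volume grows. We have not optimized the constant in Eq.~(\ref{main}), and we make no numerical comparison at the particular drive strengths of Ref.~\cite{KW}. It remains open whether the exponent $3/2$ is optimal, and whether slow pulses of bounded strength can also make the error vanish uniformly in $N$ when the scattering lengths differ.

\end{document}
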